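\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hd}{\mathcal{P}_{\mathcal{H}}}

\title{Efficient Interpolation of Density Estimators\\ by Divided Differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Turner, Liu and Rigollet showed that a pointwise accurate estimator of a H\"older density can be converted into one that takes sublinear space, answers queries quickly, and is nearly minimax in the sup norm. We give a short proof of their theorem, including its explicit constant. The approximation argument is a single induction, based on the fundamental theorem of calculus and Pascal's rule. It needs no unisolvence theorem, no bound on a Vandermonde matrix or a Lagrange basis, and no Taylor approximation.
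\end{abstract}

\section{\uppercase{Introduction}}

An accurate density estimator can be expensive to store and to evaluate. \citet{TLR} proved that smoothness of the unknown density $f$ removes this expense: it is enough to record the estimator $\hat f$ on a mesh and interpolate. In this note we derive their theorem from one observation. A smooth function is determined by its restriction to a hyperplane and its difference quotient across that hyperplane. The first has one variable fewer, the second has one derivative fewer, and approximate values of the function on a grid give approximate values of both. We can therefore recurse until either no variable or no derivative is left, and in both cases a single stored value is a good answer.

\subsection{Background and related work}

Given an i.i.d.\ sample $X_1,\dots,X_n$ from $f$, the kernel density estimator with kernel $K$ and bandwidth $b$ is
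\begin{equation}\label{eq:kde}
y\mapsto \frac{1}{nb^d}\sum_{i=1}^n K\Big(\frac{X_i-y}{b}\Big).
\end{equation}
Evaluating it directly takes a pass through the sample. \citet{Jones} and \citet{Kogure} studied interpolated versions of \eqref{eq:kde}, and \citet{TLR} treated arbitrary estimators that satisfy a pointwise tail bound.

After a union bound over the mesh, the proof of \citet{TLR} has three ingredients. The theorem of \citet{Nic} and \citet{CY} shows that interpolation on the principal lattice of a simplex reproduces polynomials, and supplies a Lagrange basis. A bound on the least singular value of a Vandermonde matrix shows that this interpolation is stable. A multivariate Taylor estimate then compares $f$ with a polynomial on each cell. The second step can be shortened by bounding the Lagrange basis directly, which is the standard Lebesgue constant argument \citep[see][for the simplex]{Bos}. As we recall it, the proceedings version of their paper takes this shortcut; our references are to the November 2020 preprint. The shortened route still needs reproduction, stability and Taylor approximation. Lemma~\ref{lem:rec} below replaces all three.

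The algorithm that we analyze is classical. It is Newton's divided difference scheme on a triangular grid; see \citet{GS} for a survey. Its organization as a binary recursion, which lowers either the dimension or the degree, appears in \citet{Hecht}. The integral form of the difference quotient is Hadamard's lemma, and such integrals underlie known interpolation error formulas \citep{deBoor}. The mesh width and the union bound come from \citet{TLR}. Our contribution is to carry the noise and the smoothness through the recursion together, so that no property of the interpolating polynomial has to be established.

\subsection{Results}

Throughout, $\ell$ is the largest integer strictly below $\beta$, and
\[
M=\binom{\ell+d}{d},\qquad r=n^{-\frac{\beta}{2\beta+d}},\qquad \eps=c^*r,
\]
where $c^*>0$ is a constant. The hypothesis is that of \citet{TLR}.

\begin{assumption}\label{ass}
For every $f\in\hd(\beta,L)$, $y\in[0,1]^d$ and $t\in[\eps,1]$,
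\[
\p_f\big[\,|\hat f(y)-f(y)|>t\,\big]\le 2e^{-t^2/\eps^2}.
\]
\end{assumption}

\begin{theorem}\label{thm:main}
Let $\beta>0$, $d\ge1$ and $n\ge2$. Suppose that $\hat f$ satisfies Assumption~\ref{ass} and can be evaluated in time $Q$. There is an estimator $\tilde f$ with construction time $O(Qn^{\frac{d}{2\beta+d}})$, storage $O(n^{\frac{d}{2\beta+d}}\log n)$ bits and query time $O(d(\ell+1)M)$, such that for all $f\in\hd(\beta,L)$,
\[
\E_f\|\tilde f-f\|_\infty<\tilde c\,r\sqrt{\log n},\qquad
\tilde c=10M^3(2\ell)^{2\ell}\Big\{c^*+\frac{Ld^\beta}{\ell!}\Big\}+2Ld^{\frac{3\ell+1}{2}}.
\]
\end{theorem}

This contains Theorem~1 of \citet{TLR}. The constant $\tilde c$ is theirs, and their three cost bounds are larger by factors of order $M$, $d^2\ell^2M$ and $\log n$, respectively. (When $\ell=0$, we read $\ell$ as $1$ in their cost bounds and set $0^0=1$.)

Assumption~\ref{ass} gives no information at levels $t>1$. Section~\ref{sec:proof} uses it at the single level $t=\eps\sqrt{2\log n}$, and so proves the theorem whenever
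\begin{equation}\label{eq:range}
\eps\sqrt{2\log n}\le1 .
\end{equation}
This holds for all but finitely many $n$. The original proof applies the assumption at a higher level, so it tacitly needs \eqref{eq:range} as well. Section~\ref{sec:proof} alone is thus a complete replacement for that proof. For completeness, the appendix establishes the risk bound for the remaining values of $n$.

\subsection{Setup and notation}

For a multi-index $\alpha$, let $D^\alpha$ be the corresponding partial derivative and $|\alpha|$ its order. The class $\hd(\beta,L)$ consists of the probability densities $f\in C^\ell(\R^d)$ that vanish outside $[0,1]^d$ and satisfy
\[
|D^\alpha f(x)-D^\alpha f(y)|\le L|x-y|_2^{\beta-\ell}\qquad\text{for all }x,y\in\R^d,\ |\alpha|=\ell.
\]
For $x\in\R^d$ we write $x=(x',x_d)$ with $x'\in\R^{d-1}$. A function \emph{varies by at most $\omega$} on a set if any two of its values there differ by at most $\omega$.

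The parameters $\beta,d,L,c^*$ are fixed, the construction may depend on them, and the cost bounds refer to $n\to\infty$. Time counts exact arithmetic operations, comparisons, integer parts and memory accesses. Charging $O(\log n)$ for each operation in a query gives the query time stated by \citet{TLR}. We take $Q\ge d$, since $\hat f$ has to read its argument.

\section{\uppercase{Interpolation by divided differences}}\label{sec:proof}

Fix $f\in\hd(\beta,L)$. We first note that
\begin{equation}\label{eq:bounded}
0\le f\le L.
\end{equation}
Indeed, $f,\partial_1f,\dots,\partial_1^\ell f$ vanish on $\{x_1=0\}$ by continuity. The H\"older condition then gives $|\partial_1^\ell f|\le L$ on the unit cube, and we integrate $\ell$ times in $x_1$.

Set $m=\lceil n^{1/(2\beta+d)}\rceil$, $h=1/m$ and $G=\{1,\dots,m-1\}^d$. Then
\[
h^\beta\le r,\qquad |G|\le n^{\frac{d}{2\beta+d}}\le n .
\]
For $j\in G$, let $T(j)$ be a point of $\{0,L/n,2L/n,\dots,L\}$ nearest to $\hat f(hj)$. For all other $j\in\Z^d$, let $T(j)=0$, which equals $f(hj)$. The error of this table is
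\[
\delta=\max_{j\in\Z^d}|T(j)-f(hj)| .
\]

\begin{lemma}\label{lem:union}
Let $t>0$. If $\p_f[\,|\hat f(hj)-f(hj)|>t\,]\le2n^{-2}$ for each $j\in G$, then $\E_f\delta\le t+3L/n$.
\end{lemma}

\begin{proof}
By \eqref{eq:bounded}, clipping to $[0,L]$ does not increase the error, and rounding adds at most $L/n$. By the union bound, $\delta\le t+L/n$ outside an event of probability at most $2/n$. On that event, $\delta\le L$.
\end{proof}

\subsection{A recursion on the lattice}

In Definition~\ref{def:rec} and Lemma~\ref{lem:rec}, $\ell$ and $d$ are arbitrary nonnegative integers. Let
\[
S_{\ell,d}=\{s\in\Z^d:\ 0\le s_1\le\dots\le s_d\le\ell\}.
\]
This set is a single point if $\ell=0$ or $d=0$. Otherwise it is the disjoint union of the face $S_{\ell,d-1}\times\{\ell\}$ and the set $S_{\ell-1,d}$, so it has $\binom{\ell+d}{d}$ points. Note that $(s',\ell)$ lies on the face for every $s\in S_{\ell-1,d}$.

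\begin{definition}\label{def:rec}
Let $a:S_{\ell,d}\to\R$ and $x\in[0,1]^d$. If $\ell=0$ or $d=0$, let $R_{\ell,d}(a,x)$ be the only value of $a$. Otherwise, let
\begin{equation}\label{eq:rec}
R_{\ell,d}(a,x)=R_{\ell,d-1}(a_0,x')+(x_d-\ell)\,R_{\ell-1,d}(a_1,x),
\end{equation}
where $a_0:S_{\ell,d-1}\to\R$ and $a_1:S_{\ell-1,d}\to\R$ are given by
\[
a_0(s')=a(s',\ell),\qquad a_1(s)=\frac{a(s)-a(s',\ell)}{s_d-\ell}.
\]
\end{definition}

\begin{lemma}\label{lem:rec}
Let $g\in C^\ell(\R^d)$, and suppose that each partial derivative of $g$ of order $\ell$ varies by at most $\omega$ on $[0,\ell+1]^d$. If $|a-g|\le\delta$ on $S_{\ell,d}$, then for all $x\in[0,1]^d$,
\[
|R_{\ell,d}(a,x)-g(x)|\le\binom{\ell+d}{d}\,\ell!\,(2^\ell\delta+\omega).
\]
\end{lemma}

\begin{proof}
We use induction on $\ell+d$. If $d=0$, the error is at most $\delta$. If $\ell=0$, it is at most $|a(0)-g(0)|+|g(0)-g(x)|\le\delta+\omega$. Otherwise, the fundamental theorem of calculus gives
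\begin{equation}\label{eq:split}
g(x)=g_0(x')+(x_d-\ell)\,g_1(x)\qquad\text{for all }x\in\R^d,
\end{equation}
where
\[
g_0(x')=g(x',\ell),\qquad g_1(x)=\int_0^1\partial_dg\big(x',\ell+\tau(x_d-\ell)\big)\,d\tau .
\]

By restriction, the pair $(a_0,g_0)$ satisfies the hypotheses with parameters $(\ell,d-1,\delta,\omega)$.

The pair $(a_1,g_1)$ satisfies them with parameters $(\ell-1,d,2\delta,\omega)$. Indeed, by \eqref{eq:split}, $g_1(s)$ is the same quotient of values of $g$ as $a_1(s)$ is of values of $a$. The denominator is a nonzero integer, so $|a_1-g_1|\le2\delta$ on $S_{\ell-1,d}$. Moreover, $g_1\in C^{\ell-1}(\R^d)$, and for $|\alpha|=\ell-1$,
\[
D^\alpha g_1(x)=\int_0^1\tau^{\alpha_d}\,(D^\alpha\partial_dg)\big(x',\ell+\tau(x_d-\ell)\big)\,d\tau .
\]
For each $\tau$, the integrand varies by at most $\omega$ as $x$ ranges over $[0,\ell]^d$. Hence so does $D^\alpha g_1$.

Now subtract \eqref{eq:split} from \eqref{eq:rec}. For $x\in[0,1]^d$ we have $|x_d-\ell|\le\ell$, so the error is at most
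\[
\binom{\ell+d-1}{d-1}\ell!\,(2^\ell\delta+\omega)+\ell\binom{\ell+d-1}{d}(\ell-1)!\,(2^{\ell-1}\cdot2\delta+\omega).
\]
By Pascal's rule, this equals the claimed bound.
\end{proof}

\noindent\textbf{Construction of $\tilde f$.}
\begin{enumerate}
\item \textsc{Tabulate}: Store the integers $nT(j)/L$ for $j\in G$.
\item \textsc{Locate}: Given $y\in[0,1]^d$, write $y=h(j+x)$ with $j\in\Z^d$ and $x\in[0,1)^d$. Read off $a(s)=T(j+s)$ for $s\in S_{\ell,d}$.
\item \textsc{Recurse}: Return $\tilde f(y)=R_{\ell,d}(a,x)$.
\end{enumerate}
Outside the unit cube, set $\tilde f=0$.

\subsection{Proof of Theorem~\ref{thm:main}}

\emph{Accuracy.} Let $y=h(j+x)$ as above, and put $g(u)=f(h(j+u))$. On $[0,\ell+1]^d$, each derivative of $g$ of order $\ell$ varies by at most
\[
Lh^\ell\big((\ell+1)\sqrt d\,h\big)^{\beta-\ell}\le2^\ell Ld^\beta r ,
\]
since $0<\beta-\ell\le1$ and $\ell+1\le2^\ell$. Lemma~\ref{lem:rec} therefore gives
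\[
\|\tilde f-f\|_\infty\le2^\ell\ell!\,M(\delta+Ld^\beta r).
\]
Since $1/n\le r$, any $t$ that satisfies the hypothesis of Lemma~\ref{lem:union} yields
\begin{equation}\label{eq:risk}
\E_f\|\tilde f-f\|_\infty\le2^\ell\ell!\,M\,(t+4Ld^\beta r).
\end{equation}
We have $\sqrt{2\log n}\ge1$, so under \eqref{eq:range}, Assumption~\ref{ass} allows $t=c^*r\sqrt{2\log n}$. Thus
\[
\E_f\|\tilde f-f\|_\infty\le\sqrt2\,2^\ell\ell!\,M\,(c^*+4Ld^\beta)\,r\sqrt{\log n}.
\]
The constant here is less than $\tilde c$, because $4\sqrt2<10$ and $4^\ell(\ell!)^2\le(2\ell)^{2\ell}$.

\medskip
\noindent\emph{Cost.} The table takes $|G|$ evaluations of $\hat f$ and $|G|\lceil\log_2(n+1)\rceil$ bits. A query copies $M$ entries into a scratch table, kept as nested arrays of depth $d$ so that each access costs $O(d)$. The recursion runs in place: each call leaves $a_0$ on the face, writes $a_1$ over its other entries, and then makes its two subcalls. An entry is overwritten at most $\ell$ times, since each time it passes to a call with a smaller value of $\ell$. The calls form a binary tree with $M$ leaves. Hence a query takes $O(d(\ell+1)M)$ operations. \qed

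\appendix
\section{\uppercase{Small sample sizes}}

This appendix treats the finitely many $n\ge2$ for which \eqref{eq:range} fails. These do not affect the asymptotic cost bounds. Assumption~\ref{ass} may be vacuous for such $n$, so we fill the table from the sample instead.

If $r\sqrt{\log n}>1$, then $\tilde f=0$ suffices, by \eqref{eq:bounded} and $\tilde c>L$. Otherwise, replace $\hat f$ by the estimator \eqref{eq:kde} with $b=n^{-1/(2\beta+d)}$ and the standard finite difference kernel
\[
K=\sum_{k=1}^{\ell+1}(-1)^{k+1}\binom{\ell+1}{k}k^{-d}\,\mathbf 1_{[0,k]^d}.
\]
Both $\|K\|_1$ and $\|K\|_\infty$ are at most $2^{\ell+1}-1\le\kappa:=2^\ell M$.

Up to sign, the bias at $y$ is the average over $w\in[0,b]^d$ of the $(\ell+1)$-th forward difference of $\phi(\tau)=f(y+\tau w)$ at $0$, with unit step. By $\ell$ applications of the mean value theorem, this difference equals $\phi^{(\ell)}(\xi+1)-\phi^{(\ell)}(\xi)$ for some $\xi$. Its absolute value is at most $L|w|_1^\ell|w|_2^{\beta-\ell}\le Ld^\beta r$.

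Bernstein's inequality \citep[Theorem~2.10]{BLM} states that independent variables with $|Y_i|\le B$ and $\sum_i\E Y_i^2\le v$ satisfy
\[
\p\Big[\,\Big|\sum_i(Y_i-\E Y_i)\Big|>\sqrt{2vu}+Bu/3\Big]\le2e^{-u}\qquad\text{for all }u>0.
\]
Since $nb^d=r^{-2}$ and $f\le L$, it applies to the terms of \eqref{eq:kde} with $B=\kappa r^2$ and $v=L\kappa^2r^2$. Take $u=2\log n$. We have $L\ge\int f=1$ and $r\sqrt{\log n}\le1$, so the hypothesis of Lemma~\ref{lem:union} holds with
\[
t=Ld^\beta r+\tfrac83\kappa Lr\sqrt{\log n}.
\]
Finally, \eqref{eq:risk} and $\frac83+5\sqrt2<10$ give
\[
\E_f\|\tilde f-f\|_\infty<10\cdot4^\ell\ell!\,M^2Ld^\beta\,r\sqrt{\log n}\le\tilde c\,r\sqrt{\log n}.
\]

\end{document}
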